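\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\J{{\mathcal J}}
\def\eps{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Real zeros of random orthogonal polynomials:\\ a sharp lower bound and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the number of real zeros of a random linear combination of orthonormal polynomials of degree at most $n$. Its mean is known to be $n/\sqrt3+o(n)$ for sufficiently regular weights, when the coefficients have more than two moments. We prove this law, in $L^1$, for every weight $e^{-Q}$ with $Q$ convex and all centered i.i.d.\ coefficients in the domain of attraction of the normal law. For coefficients of finite variance and even $Q$ with $xQ'(x)$ increasing in $|x|$, we prove it under the sharp growth condition $Q(x)/\log^2|x|\to\infty$. For an arbitrary measure and Gaussian coefficients, we show that the mean is at least $\sqrt{n(n+2)/3}$, and we find all cases of equality. We also characterize the measures for which this bound is attained asymptotically.
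\end{abstract}

\section{Introduction}

Let $N_n(E)$ be the number of zeros that a random polynomial of degree at most $n$ has in a set $E$. For $\sum_{j=0}^nc_jx^j$ with independent standard Gaussian coefficients, Kac \cite{Ka} proved that
\[
\E[N_n(\R)]=(2/\pi+o(1))\log n\quad\text{as }n\to\infty .
\]
Ibragimov and Maslova \cite{IM} showed that it is enough for the $c_j$ to be i.i.d., centered, and in the domain of attraction of the normal law. In the Gaussian case, Kac's integral formula is available for any basis. We use the following form, see Edelman and Kostlan \cite{EK} or \cite[Proposition 1.1]{LPX1}.

\begin{proposition}\label{kac}
Let $p_0,\dots,p_n$ be real polynomials with $\deg p_j=j$, and set
\[
K_n(x,y)=\sum_{j=0}^np_j(x)p_j(y),\qquad
\rho_n(x)=\Big(\partial_x\partial_y\log K_n(x,y)\big|_{y=x}\Big)^{1/2}.
\]
If the $c_j$ are independent standard Gaussian variables, then $\sum_{j=0}^nc_jp_j$ satisfies
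\[
\E[N_n(\R)]=\frac1\pi\int_\R\rho_n(x)\,dx .
\]
\end{proposition}

Our results hold whether or not zeros are counted with multiplicity. For the zero polynomial we put $N_n=0$.

\section{Random orthogonal polynomials}

Let $\mu$ be a positive Borel measure on $\R$ with finite moments through order $2n$ and at least $n+1$ points in its support. Let $p_j(x)=\gamma_jx^j+\dots$, $\gamma_j>0$, be its orthonormal polynomials, and put
\[
P_n(x)=\sum_{j=0}^nc_jp_j(x).
\]
By the weight $W=e^{-Q}$ we mean the measure $d\mu=W^2dx$.

Das \cite{Da} found the asymptotic $n/\sqrt3$ for Legendre polynomials with Gaussian coefficients. Lubinsky, Pritsker and Xie extended it to many compactly supported weights in \cite{LPX1}, and Pritsker and Xie \cite{PX} treated $Q(x)=c|x|^\lambda$, $\lambda>1$. The main theorem of \cite{LPX2} gives it for even weights in the class $\mathcal F(C^2)$ of \cite{LL1}, provided $xQ'(x)/Q(x)$ has a limit $\alpha\in(1,\infty]$. The definition of that class requires $Q$ to be convex and imposes further smoothness and growth conditions. The same paper raises the question of coefficients in the domain of attraction of the normal law. Coefficients with bounded $(2+\eps)$-th moments were treated by Do, O.~Nguyen and Vu \cite{DNV} for compact supports. They were treated by Do, Lubinsky, H.~Nguyen, O.~Nguyen and Pritsker \cite{DLNNP} for the weights of \cite{LPX2} with $\alpha<\infty$.

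We consider real coefficients of two kinds.
\begin{itemize}
\item[(C1)] The $c_j$ are independent with mean $0$ and variance $1$, and $\{c_j^2\}$ is uniformly integrable.
\item[(C2)] The $c_j$ are i.i.d., nondegenerate, of mean $0$, and in the domain of attraction of the normal law. Their variance may be infinite.
\end{itemize}
Our first result answers the question of \cite{LPX2} and keeps only convexity among the regularity assumptions on $Q$.

\begin{theorem}\label{convex}
Let $Q:\R\to\R$ be convex with $Q(x)\to\infty$ as $|x|\to\infty$, and let $W=e^{-Q}$. Under either \textup{(C1)} or \textup{(C2)},
\begin{equation}\label{law}
\lim_{n\to\infty}\E\left|\frac{N_n(\R)}n-\frac1{\sqrt3}\right|=0 .
\end{equation}
\end{theorem}

The law also holds for much more slowly decaying weights.

\begin{definition}
We write $Q\in\mathcal M$ if $Q:\R\to[0,\infty)$ is locally absolutely continuous, $Q(0)=0$, all moments of $e^{-2Q}$ are finite, and $V(x)=xQ'(x)$ has a nonnegative version that is nondecreasing in $|x|$ on each half-line.
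\end{definition}

\begin{theorem}\label{slow}
Let $Q\in\mathcal M$ and $W=e^{-Q}$.

\textup{(a)} Suppose that $Q$ is even and $Q(x)/\log^2|x|\to\infty$, or that $Q(x)/\log^3|x|\to\infty$, as $|x|\to\infty$. Then \eqref{law} holds under \textup{(C1)}.

\textup{(b)} If $Q(x)=c(\log^+|x|)^2$ with any $c>0$, then $\liminf_{n\to\infty}\E[N_n(\R)]/n>1/\sqrt3$ for standard Gaussian coefficients.
\end{theorem}

Part (a) includes $Q(x)=|x|^\lambda$ for all $\lambda>0$. The direction of the inequality in (b) reflects a general fact, valid for every measure and every degree.

\begin{theorem}\label{lower}
For every $\mu$ and every $n\ge1$, with standard Gaussian coefficients,
\[
\E[N_n(\R)]\ge\sqrt{\frac{n(n+2)}3}.
\]
Equality holds if and only if the moments of $\mu$ through order $2n$ are those of a measure $c\,((x-a)^2+b^2)^{-n-1}dx$ with $a\in\R$ and $b,c>0$.
\end{theorem}

An asymptotic lower bound was proved in \cite[Theorem 2.3]{LPX1} for compactly supported $\mu$, on intervals where $\mu'>0$ a.e. The extremal weights appear as an example in Antezana, Marzo and Olsen \cite{AMO}.

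To describe asymptotic equality, we use the normalized kernel
\[
k_n(x,y)=\frac{K_n(x,y)}{h_n(x)h_n(y)},\qquad h_n(x)=\sqrt{K_n(x,x)} .
\]

\begin{definition}
For each $n$, let $\J_n$ be a finite collection of disjoint intervals $J=(x_J,x_J+|J|)$. We call $\{\J_n\}$ a sine family if
\[
k_n(x_J+|J|x,\;x_J+|J|y)\to\frac{\sin\pi(x-y)}{\pi(x-y)}\quad\text{as }n\to\infty,
\]
uniformly for $J\in\J_n$ and for $x,y$ in compact subsets of $\R$.
\end{definition}

\begin{theorem}\label{equiv}
Let the measure $\mu$ be arbitrary and allowed to depend on $n$, and let $n\to\infty$ through any sequence of integers. The following are equivalent.
\begin{itemize}
\item[\textup{(i)}] $\E[N_n(\R)]/n\to1/\sqrt3$ for standard Gaussian coefficients.
\item[\textup{(ii)}] There is a sine family with $\#\J_n\ge n-o(n)$.
\item[\textup{(iii)}] Relation \eqref{law} holds for all coefficients satisfying \textup{(C1)}.
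\end{itemize}
\end{theorem}

Thus any instance of the Gaussian law extends automatically to (C1). Sine kernel limits were established for exponential weights in \cite{LL2}, and in measure for compactly supported measures in \cite{Lu}. For criteria at a fixed point, see \cite{ELW}. Our proofs do not use these results, and they give the following uniform statement.

\begin{corollary}\label{unif}
For fixed coefficients satisfying \textup{(C1)}, the convergence in \eqref{law} is uniform over all finite measures $\mu$ on $\R$ with a log-concave density.
\end{corollary}

We do not know whether $\log^3$ can be replaced by $\log^2$ for non-even $Q$ in Theorem \ref{slow}, or whether that theorem holds under (C2).

\section{Proofs}

The letter $C$ denotes positive constants independent of $n$. Norms are taken in $L^2(\mu)$, and $\C_+$ is the upper half-plane. We first collect some classical facts, see \cite{Fr}.

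With $q_n(z)=zp_n(z)-(\gamma_{n-1}/\gamma_n)p_{n-1}(z)$, the Christoffel--Darboux formula reads
\begin{equation}\label{CD}
(z-\zeta)K_n(z,\zeta)=q_n(z)p_n(\zeta)-p_n(z)q_n(\zeta).
\end{equation}
The real rational function $f_n=q_n/p_n$ has degree $n+1$ and maps $\C_+$ into itself. Its critical points are the zeros of $K_n(z,z)$. Any composition $g$ of an automorphism of $\C_+$ with $f_n$ has the form
\begin{equation}\label{herg}
g(z)=\alpha z+\alpha'+\sum_j\frac{\lambda_j}{t_j-z},\qquad \alpha\ge0,\quad\lambda_j>0,\quad\alpha',t_j\in\R .
\end{equation}
Such a composition changes neither $|f_n'|/\im f_n$ nor the Schwarzian derivative $Sf_n$.

The functions $q_n/h_n$ and $p_n/h_n$ have constant Wronskian and ratio $f_n$. Hence $Y(z)=(z-\zeta)k_n(z,\zeta)$ solves
\begin{equation}\label{ode}
Y''+\tfrac12(Sf_n)Y=0,\qquad Y(\zeta)=0,\quad Y'(\zeta)=1 .
\end{equation}
Comparing cubic terms gives $Sf_n=6\rho_n^2$ on $\R$, which is the intensity formula of \cite{AMO}.

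The unit vectors $e_x=K_n(\cdot,x)/h_n(x)$, $x\in\R$, have inner products $k_n(x,y)$ and move with speed $\rho_n$. Therefore
\begin{equation}\label{chord}
k_n(x,y)\ge1-\frac12\Big(\int_x^y\rho_n\Big)^2 .
\end{equation}

We begin with the lower bound. The argument adapts the level set method used for Bol's inequality, see \cite{Ba}.

\begin{proof}[Proof of Theorem \ref{lower}]
Put $L=\int_\R\rho_n=\pi\E[N_n(\R)]\le\pi n$. For $z=x+iy\in\C_+$ define
\[
u(z)=\log\frac{|K_n(z,z)|}{K_n(z,\bar z)}=\log\frac{y|f_n'(z)|}{\im f_n(z)} .
\]
Then $u<0$, and $u\to0$ at $\R\cup\{\infty\}$. The polynomial $K_n(z,z)$ has $n$ zeros in $\C_+$. Away from them, the two expressions for $u$ give
\[
-y^2\Delta u=y^2\Delta\log K_n(z,\bar z)=1-e^{2u}.
\]
The smooth function $\log K_n(z,\bar z)$ is symmetric about $\R$ and equals $2n\log|z|+O(1)$ at infinity. Consequently
\begin{equation}\label{flux}
\iint_{\C_+}(1-e^{2u})\frac{dx\,dy}{y^2}=2\pi n .
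\end{equation}

For $t<0$ the set $\Omega_t=\{u<t\}$ is relatively compact in $\C_+$. Define
\[
A(t)=\iint_{\Omega_t}\frac{dx\,dy}{y^2},\qquad B(t)=\iint_{\Omega_t}e^{2u}\frac{dx\,dy}{y^2},\qquad M=2\pi n-A+B .
\]
Since $e^{2u}$ is a nonconstant rational function of $(x,y)$, these functions are continuous, and all but finitely many $t$ are regular values of $u$. Let $t$ be regular, and measure lengths and gradients in the hyperbolic metric $|dz|/y$. Green's formula and the coarea formula give
\[
M=\int_{\partial\Omega_t}|\nabla u|\,ds,\qquad A'=\int_{\partial\Omega_t}\frac{ds}{|\nabla u|}.
\]
Thus the length $\ell(t)$ of $\partial\Omega_t$ satisfies $\ell^2\le MA'$. The hyperbolic isoperimetric inequality \cite{Os} states that $\ell^2\ge A^2+4\pi A$, with equality only for discs. Set
\[
G=B^2+4\pi(n+1)B-e^{2t}(A^2+4\pi A).
\]
As $B'=e^{2t}A'$, we get
\begin{equation}\label{mono}
G'=2e^{2t}(MA'-A^2-4\pi A)\ge2e^{2t}(\ell^2-A^2-4\pi A)\ge0 .
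\end{equation}
So $G$ is nondecreasing, with $G(-\infty)=0$. Since $B+2\pi(n+1)=A+2\pi+M$, we also have
\begin{equation}\label{Gid}
G+4\pi^2\big((n+1)^2-e^{2t}\big)=(1-e^{2t})(A+2\pi)^2+2M(A+2\pi)+M^2 .
\end{equation}

We next bound $A$ in terms of $L$. Fix $x\in\R$ and choose $g$ in \eqref{herg} of the form $g(z)=1/(x-z)+g_1(z)$, with $g_1$ regular at $x$. Then $\rho_n(x)^2=Sg(x)/6=g_1'(x)$. At $z=x+iy$, formula \eqref{herg} shows that $r=\im g_1(z)/y$ satisfies $|g_1'(z)|\le r\le\rho_n(x)^2$. Hence
\[
e^{u(z)}\ge\frac{y^{-2}-r}{y^{-2}+r}\ge\frac{1-y^2\rho_n(x)^2}{1+y^2\rho_n(x)^2}.
\]
With $c(t)=\sqrt{\tanh(|t|/2)}$, this says that
\begin{equation}\label{julia}
\rho_n(x)\ge c(t)/y\quad\text{for }x+iy\in\Omega_t .
\end{equation}
Integrating first in $y$, we obtain $\kappa(t):=c(t)A(t)/L\in[0,1]$.

Let $-1\le t<0$. Then $A=\kappa L\sqrt{2/|t|}\,(1+O(|t|))$. By \eqref{flux} and integration by parts,
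\[
0\le M(t)=\int_t^02e^{2s}A(s)\,ds-(1-e^{2t})A(t)\le L\sqrt{2|t|}\,\big(4-2\kappa+O(|t|)\big).
\]
So the right side of \eqref{Gid} is at most $(16\kappa-4\kappa^2)L^2+C\sqrt{|t|}\,n^2$, with $C$ absolute. Since $16\kappa-4\kappa^2\le12-8(1-\kappa)$, we arrive at
\begin{equation}\label{key}
G(t)+8(1-\kappa(t))L^2\le12L^2-4\pi^2n(n+2)+C\sqrt{|t|}\,n^2 .
\end{equation}
Letting $t\to0$ gives
\begin{equation}\label{deficit}
0\le G(0-)\le12L^2-4\pi^2n(n+2),
\end{equation}
which proves the inequality.

For $d\mu=(1+x^2)^{-n-1}dx$, the map $P\mapsto P(\tan\theta)\cos^n\theta$ is an isometry onto the span of $e^{ik\theta}$, $k=-n,-n+2,\dots,n$, in $L^2(-\pi/2,\pi/2)$. Hence $K_n(z,z)$ is a multiple of $(1+z^2)^n$, and $\E[N_n(\R)]^2=\sum k^2/(n+1)=n(n+2)/3$.

Conversely, equality forces $G\equiv0$, so $\Omega_t$ is a disc for every regular $t$. Letting $t\to-\infty$, we see that $K_n(z,z)$ vanishes at only one point of $\C_+$. After an affine change of variable, it is a multiple of $(1+z^2)^n$. Transplanted to the unit disc, $f_n$ is a Blaschke product of degree $n+1$ with a critical point of order $n$ at $0$. It is therefore $z^{n+1}$ followed by an automorphism. This determines $Sf_n$, and hence $k_n$ by \eqref{ode}. So $K_n$ is a multiple of the kernel in the example. Finally, $K_n$ determines the moments through order $2n$.
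\end{proof}

The next four lemmas apply to arbitrary measures, which may depend on $n$.

\begin{lemma}\label{compact}
Let $I$ be an open interval and $\delta>0$. Suppose that for each compact $I'\subset I$ and all large $n$, we have $k_n(x,y)\ne0$ whenever $x,y\in I'$ and $|x-y|\le\delta$. Then, along a subsequence, $\rho_n^2$ and $k_n$ converge locally uniformly in complex neighborhoods of $I$ and $I^2$. If $3\rho_n^2$ tends to a constant $b^2$, then $k_n(z,\zeta)\to\sin(b(z-\zeta))/(b(z-\zeta))$. If also $I=\R$ and $b>0$, this holds locally uniformly in $\C^2$.
\end{lemma}

\begin{proof}
Let $[x_0-r,x_0+r]\subset I$ with $2r\le\delta$. By \eqref{CD}, $f_n$ maps this interval injectively into $\R\cup\{\infty\}$, so it omits a value. Choose $g$ in \eqref{herg} with no pole in the interval. For $|z-x_0|\le r/2$ we have $|\arg(t_j-z)^{-2}|\le\pi/3$, whence
\[
|g'(z)|\ge\frac12\Big(\alpha+\sum_j\frac{\lambda_j}{|t_j-z|^2}\Big).
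\]
It follows that $K_n(z,z)\ne0$ and $|Sf_n(z)|\le Cr^{-2}$ there. Montel's theorem and \eqref{ode} give the first two assertions.

For the last, normalize $g=g_n$ by $g_n(0)=g_n''(0)=0$ and $g_n'(0)=1$. Then $g_n(z)\to b^{-1}\tan bz$ spherically near $\R$. The $g_n$ preserve both half-planes, so Vitali's theorem extends the convergence to $\C$. The limit has no critical points. Hence $Sf_n\to2b^2$ locally uniformly in $\C$, and \eqref{ode} applies again.
\end{proof}

By \emph{rescaling at $J$} we mean the increasing affine change of variable that takes $J$ to $(0,1)$. Suppose we rescale at any sequence $J_n\in\J_n$ from a sine family. Lemma \ref{compact} then shows that $\rho_n\to\pi/\sqrt3$ locally uniformly, and that
\begin{equation}\label{sinc}
k_n(z,\zeta)\to\frac{\sin\pi(z-\zeta)}{\pi(z-\zeta)}\quad\text{locally uniformly in }\C^2 .
\end{equation}

\begin{lemma}\label{cells}
Let $s_n\ge0$ be compactly supported step functions with $o(n)$ steps such that
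\[
\int_{\{s_n>0\}}\Big|\frac{\sqrt3}\pi\rho_n-s_n\Big|=o(n).
\]
Then there is a sine family with $\#\J_n\ge\int s_n-o(n)$, for which $\dist(J,\{s_n=0\})/|J|\to\infty$ uniformly in $J\in\J_n$.
\end{lemma}

\begin{proof}
Cut each step into intervals $J$ with $\int_Js_n=1$, and drop the remainders. Fix $R$. For all but $o(n)$ of these intervals, $[x_J-R|J|,x_J+R|J|]$ lies in a single step, and the integral of $|\sqrt3\rho_n/\pi-s_n|$ over it is at most $1/R$. This remains true if $R\to\infty$ slowly enough. After rescaling at the retained intervals, $\rho_n\to\pi/\sqrt3$ in $L^1_{\rm loc}(\R)$. By \eqref{chord}, Lemma \ref{compact} applies with $\delta=1/2$, and every subsequential limit of $3\rho_n^2$ equals $\pi^2$.
\end{proof}

Write $v_j=p_j/h_n$ for $0\le j\le n$. For a zero $\xi$ of $p_j$, put $\nu_\xi=\|p_j/(\cdot-\xi)\|$. For fixed $j$ the polynomials $p_j/(\cdot-\xi)$ are mutually orthogonal, so Bessel's inequality for $e_x$ gives
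\begin{equation}\label{bessel}
\sum_{p_j(\xi)=0}\frac{v_j(x)^2}{(x-\xi)^2\nu_\xi^2}\le1,\qquad x\in\R .
\end{equation}

Let $PW$ be the Paley--Wiener space of type $\pi$. Under \eqref{sinc}, the functions $P/h_n$ with $\deg P\le n$ and $\|P\|\le1$ are locally bounded as $n\to\infty$, and their limits belong to $PW$. Indeed, they lie in the unit ball of the space with reproducing kernel $k_n(z,\bar\zeta)$. This is a positive definiteness condition, and it passes to the limit.

\begin{lemma}\label{lind}
If \eqref{sinc} holds, then $\max_{j\le n}|v_j(x)|\to0$ for each $x\in\R$.
\end{lemma}

\begin{proof}
We may take $x=0$. If the claim fails, then along a subsequence and for some $j=j(n)$ we have $v_j\to v\in PW$ with $v(0)\neq0$. By Hurwitz's theorem the zeros $\eta$ of $v$, listed with multiplicity, are limits of zeros $\xi$ of $p_j$. In particular they are real.

Let $\{x_k\}$ consist of $0$ and the zeros of $K_n(\cdot,0)$. By \eqref{CD}, the $e_{x_k}$ are orthonormal and their span contains all polynomials of degree less than $n$. Thus
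\[
\sum_kv_j(x_k)^2\le1,\qquad \nu_\xi^2=\sum_k\frac{v_j(x_k)^2}{(x_k-\xi)^2}.
\]
On bounded sets the nodes $x_k$ converge to the integers, and the first relation controls the tail of the second sum. So, as $\xi\to\eta$,
\[
\nu_\xi^2\to\nu(\eta)^2:=\sum_{k\in\Z}\frac{v(k)^2}{(k-\eta)^2}.
\]
Now \eqref{bessel} gives $\sum_\eta\eta^{-2}\nu(\eta)^{-2}<\infty$. Hadamard's factorization yields $v^2\sum_\eta(z-\eta)^{-2}=v'^2-vv''$. Since $v,v',v''\in PW$, we get
\[
\sum_\eta\nu(\eta)^2=\sum_{k\in\Z}(v'^2-vv'')(k)<\infty .
\]
The Cauchy--Schwarz inequality now shows that $\sum1/|\eta|<\infty$. Hence $v(z)=v(0)e^{az}\prod(1-z/\eta)$ with $a$ real, and $\log|v(iy)|=o(|y|)$ as $y\to\pm\infty$. By the Paley--Wiener theorem, the Fourier transform of $v\in L^2(\R)$ is supported at the origin. So $v=0$, a contradiction.
\end{proof}

Let $F$ be the centered Gaussian entire function, real on $\R$, whose covariance is the limit in \eqref{sinc}. Convergence to $F$, combined with Hurwitz's theorem, was used for local zero counts of trigonometric polynomials by Iksanov, Kabluchko and Marynych \cite{IKM}. To obtain a global count, we bound both the real and the nonreal zeros from below. The two bounds add up to $n$, so no anti-concentration estimate is needed.

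\begin{lemma}\label{count}
Let $\{\J_n\}$ be a sine family with $\#\J_n\ge(1-\eps)n$ for large $n$. Suppose that, after rescaling at any sequence $J_n\in\J_n$, suitable constant multiples of $P_n/h_n$ converge in distribution to $F$ as analytic functions on every disc. Then
\[
\limsup_{n\to\infty}\E\left|\frac{N_n(\R)}n-\frac1{\sqrt3}\right|\le3\eps .
\]
\end{lemma}

\begin{proof}
The real zeros of $F$ are almost surely simple, and they have intensity $1/\sqrt3$ by Rice's formula. The expected counting measure of all zeros is $(2\pi)^{-1}\Delta\E\log|F|$. Here $\E\log|F(x+iy)|$ depends only on $y$ and equals
\[
\frac12\log\frac{\sinh2\pi y}{2\pi y}+O(1)=\pi|y|+o(|y|)\quad\text{as }|y|\to\infty .
\]
So a vertical strip of width $1$ contains on average one zero, and $1-1/\sqrt3$ nonreal zeros. Apply Hurwitz's theorem and Fatou's lemma in the disjoint strips over the intervals of $\J_n$. As $P_n$ has at most $n$ zeros, we obtain
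\begin{equation}\label{up}
\limsup_{n\to\infty}\E[N_n(\R)]/n\le1-(1-\eps)(1-1/\sqrt3)\le1/\sqrt3+\eps .
\end{equation}

Fix an integer $R$ and put $U_J=(x_J,x_J+R|J|)$. Comparing values of $\rho_n$ shows that any member of $\J_n$ meeting $U_J$ has length $(1+o(1))|J|$. There are thus at most $R+2$ such members. Selecting from left to right, we find $\lfloor(1-\eps)n/(R+2)\rfloor$ disjoint intervals $U_J$.

The process $F$ is ergodic on $\R$, since its spectral measure has no atoms. Also, sign changes persist under small perturbations. Hence, uniformly in $J$,
\[
\E\big(R/\sqrt3-N_n(U_J)\big)_+\le\eta_RR+o(1),
\]
where $\eta_R\to0$ as $R\to\infty$. Summing over the selected intervals and letting $R\to\infty$, we get $\limsup\E(1/\sqrt3-N_n(\R)/n)_+\le\eps$. Together with \eqref{up}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Clearly (iii) implies (i). Assume (ii) and (C1), and rescale at $J_n\in\J_n$. The functions $P_n/h_n=\sum c_jv_j$ are tight on every disc, because $\E|P_n(z)/h_n(z)|^2=k_n(z,\bar z)$ is locally bounded. Lemma \ref{lind} and uniform integrability give Lindeberg's condition at any finite set of real points. So $P_n/h_n\to F$ in distribution, and Lemma \ref{count} yields (iii).

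Now assume (i), and use the notation from the proof of Theorem \ref{lower}. By \eqref{deficit}, $G(0-)=o(n^2)$. Fix $0<\eps<1/2$. By \eqref{mono} and \eqref{key}, there is a regular value $t=t_n\in[-2\eps,-\eps]$ with
\[
\ell^2-A^2=o(n^2),\qquad1-\kappa\le C\sqrt\eps+o(1).
\]
Let $\ell_x$ and $\ell_y$ be the integrals of $|dx|/y$ and $|dy|/y$ over $\partial\Omega_t$. Then $\ell_x^2+\ell_y^2\le\ell^2$, and $A=\int_{\partial\Omega_t}dx/y\le\ell_x$ by Green's formula. Hence $\ell_y=o(n)$.

For $\theta\in[0,1]$ put $y_k=e^{(k+\theta)\eps}$, $k\in\Z$, and
\[
s_\theta(x)=\max\{1/y_k:\ x+iy_k\in\Omega_t\},
\]
with $s_\theta(x)=0$ if the set is empty. By \eqref{julia}, $c(t)s_\theta\le\rho_n$. The number of jumps of $s_\theta$ is at most the number $m(\theta)$ of points of $\partial\Omega_t$ on the lines $y=y_k$. Moreover,
\[
\int_0^1m(\theta)\,d\theta=\ell_y/\eps=o(n).
\]
The sum of $1/y_k$ over all $k$ with $x+iy_k\in\Omega_t$ is at most $s_\theta(x)/(1-e^{-\eps})$. Its integral in $x$ and $\theta$ equals $A/\eps$. Therefore $\int_0^1\int_\R s_\theta\,dx\,d\theta\ge(1-\eps)A$, and
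\[
\int_0^1\Big(m(\theta)+\int_\R|\rho_n-c(t)s_\theta|\,dx\Big)d\theta\le L\big(1-(1-\eps)\kappa\big)+o(n)\le C\sqrt\eps\,n+o(n).
\]
Choose $\theta$ at which the integrand is at most its mean, and let $\eps\to0$ slowly. This approximates $\rho_n$ in $L^1(\R)$, with error $o(n)$, by step functions with $o(n)$ steps. Since $\sqrt3L/\pi\ge n$, Lemma \ref{cells} gives (ii).
\end{proof}

We now construct sine families for weights. Put $\omega_n(x)=K_n(x,x)W^2(x)$, so that $\int\omega_n=n+1$.

\begin{theorem}\label{weights}
Let $Q\in\mathcal M$, possibly depending on $n$, and let $l_n$ be the length of $\{Q\le1\}$. For $\lambda\ge1$ set
\[
D_n=\{x:\ |x|\ge l_n/n^2,\ V(x)\le\lambda n\},\qquad\Lambda_n=1+\int_{D_n}\frac{dx}{|x|}.
\]
Suppose that $\Lambda_n=o(\sqrt n)$ for each fixed $\lambda$, or that $Q$ is even and $\Lambda_n=o(n)$ for each fixed $\lambda$. Then for any intervals $I_n\subset\R$ there is a sine family with
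\[
\#\J_n\ge\int_{I_n}\omega_n-o(n),
\]
such that $\dist(J,\R\setminus I_n)/|J|\to\infty$ uniformly in $J\in\J_n$.
\end{theorem}

\begin{proof}
We show that $k_n$ is nearly invariant under dilations on most short intervals. Write $\tau=\log|x|$, $d\tau=dx/|x|$ and $r(x)=|x|\omega_n(x)$.

\emph{Step 1: identities.} For every polynomial $P$, integration by parts gives
\begin{equation}\label{parts}
\int(tP(t))'\,d\mu(t)=2\int PV\,d\mu .
\end{equation}
Identities of this kind are standard for exponential weights, see \cite{Mh}. In particular, $\int Vp_j^2\,d\mu=j+1/2$ and $\int V\omega_n=(n+1)^2/2$.

The diagonal Legendre kernel of an interval of length $l$ is at most $Cn^2/l$ within distance $l/n^2$ of that interval. We compare $\mu$ with Lebesgue measure on $\{Q\le1\}$, and on the segment from $0$ to $x$, where $W\ge W(x)$. This gives $\omega_n\le Cn^2/l_n$ for $|x|\le l_n/n^2$, and $r\le Cn^2$ everywhere. Hence
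\begin{equation}\label{out}
\int_{\R\setminus D_n}\omega_n\le Cn/\lambda+C .
\end{equation}

Put $V_{x,y}=\int Ve_xe_y\,d\mu$. Taking $P(t)=K_n(x,t)K_n(t,y)$ in \eqref{parts} gives
\[
(1+x\partial_x+y\partial_y)K_n(x,y)=2h_n(x)h_n(y)V_{x,y}.
\]
Define $\beta^\pm(x)=\int(V(t)-V(x))_\pm\,e_x(t)^2d\mu(t)\ge0$ and $\beta=\beta^++\beta^-$. It follows that
\begin{equation}\label{logr}
\frac{d}{d\tau}\log r=2(\beta^+-\beta^-)\quad\text{a.e.},
\end{equation}
and that $(x\partial_x+y\partial_y)k_n=2V_{x,y}-(V_{x,x}+V_{y,y})k_n$. The last expression is unchanged when a constant is subtracted from $V$. So the Cauchy--Schwarz inequality yields
\begin{equation}\label{dil}
|(x\partial_x+y\partial_y)k_n(x,y)|\le2\big(\beta(x)+\beta(y)+|V(x)-V(y)|\big).
\end{equation}

\emph{Step 2: $\beta$ is small on average.} Let $\Gamma_n=1$ in the even case and $\Gamma_n=\Lambda_n$ otherwise. Then $T=\sqrt{n\Gamma_n/\Lambda_n}$ satisfies $\Gamma_n=o(T)$ and $T\Lambda_n=o(n)$. With $\chi=\min(1,r/T)$, we claim that
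\begin{equation}\label{beta}
\int_{D_n}\beta\chi\,d\tau=o(n).
\end{equation}

We use a resolvent estimate in the spirit of Breuer and Duits \cite{BD}. For $s>0$, consider the commutator of multiplication by $(x-is)^{-1}$ with the projection whose kernel is $K_n$. It has norm at most $2/s$, and rank at most $2$ by \eqref{CD}. Computing its Hilbert--Schmidt norm gives
\begin{equation}\label{HS}
\iint\frac{s^2(x-t)^2}{(x^2+s^2)(t^2+s^2)}K_n(x,t)^2\,d\mu(x)\,d\mu(t)\le8 .
\end{equation}

Fix $0<\delta<1$. The points $t$ with $t/x\ge e^{-\delta}$ contribute at most $V(x)-V(e^{-\delta}x)$ to $\beta^-(x)$. For the other points we use $\chi\,d\tau\le\omega_n\,dx/T$. Thus
\[
\int_{D_n}\beta^-\chi\,d\tau\le2\delta\lambda n+\frac1T\int_0^{\lambda n}H(v)\,dv,
\]
where $H(v)$ is the integral of $K_n(x,t)^2d\mu(x)d\mu(t)$ over the set
\[
x\in D_n,\qquad t/x<e^{-\delta},\qquad V(t)\le v<V(x).
\]
On this set $|x-t|\ge(\delta/2)\max(|x|,|t|)$. So the fraction in \eqref{HS} is at least $\delta^2/40$ if $s\le|x|\le2s$, and also if $|t|\le s\le|x|$. In general, $C\Lambda_n$ regions of the first kind cover the set. For even $Q$, one region of the second kind covers it up to a null set. Hence $H(v)\le C\Gamma_n/\delta^2$. As $\delta$ is arbitrary, $\int_{D_n}\beta^-\chi\,d\tau=o(n)$.

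Let $\Phi(r)=\int_0^r\min(1/s,1/T)\,ds$. By \eqref{logr}, $d\Phi(r)/d\tau=2\chi(\beta^+-\beta^-)$. We have $0\le\Phi(r)\le C\log n$, and $D_n$ consists of at most two intervals. So $\int_{D_n}\beta^+\chi\,d\tau=o(n)$ as well, which proves \eqref{beta}.

\emph{Step 3: selection of intervals.} Fix an integer $R\ge3$. Cut $I_n\cap D_n$ into intervals $U$ with $\int_U\omega_n=R$, dropping at most two remainders. Discard those with $\int_Ud\tau>R/(2T)$. There are at most $2T\Lambda_n/R=o(n)$ of them. Each remaining $U$ contains a point where $r\ge2T$, and by monotonicity of $V$,
\[
\sum_U\osc_UV\int_Ud\tau\le\lambda nR/T=o(n).
\]
In view of \eqref{beta}, after discarding $o(n)$ more intervals we have $\int_U(\beta\chi+\osc_UV)\,d\tau\to0$ uniformly. Then $\Phi(r)$ varies by $o(1)$ on $U$, so $\chi=1$ there. Consequently
\begin{equation}\label{good}
\int_U(\beta+\osc_UV)\,d\tau\to0\quad\text{uniformly in }U.
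\end{equation}
Finally, discard the intervals with $\int_U\rho_n>R^2$. There are at most $\pi n/R^2$ of them.

\emph{Step 4: the local limit.} Take any sequence of retained intervals and map them affinely onto $(0,R)$, transforming $\omega_n$ as a density. Since $\int_Ud\tau\to0$, relations \eqref{logr} and \eqref{good} show that $\omega_n\to1$ uniformly. By \eqref{dil} and \eqref{good}, $k_n(x,y)$ changes by $o(1)$ under any dilation of the original variable that keeps both points in $U$. In the new variable these dilations tend to translations.

Some subinterval of length $1/R$ has $\int\rho_n\le1$, and there $k_n\ge1/2$ by \eqref{chord}. Hence, for large $n$, we have $k_n(x,y)\ge1/4$ whenever $x,y\in(0,R)$ and $|x-y|\le1/(2R)$. Lemma \ref{compact} applies. Every subsequential limit of $k_n$ is translation invariant, so the corresponding limit of $3\rho_n^2$ is a constant $b^2$, with $b\ge0$. From $\int k_n(R/2,t)^2\omega_n(t)\,dt=1$ we get
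\[
\int_{-R/2}^{R/2}\Big(\frac{\sin bt}{bt}\Big)^2dt\le1 .
\]
This excludes $bR\le2$. It then gives $b\ge\pi-4/(bR)>1$, and so $b\ge\pi-4/R$.

Thus on $[1,R-1]$, and uniformly in $U$, the function $\sqrt3\rho_n/\pi$ is within $o(1)$ of a constant that is at least $1-2/R$. In the original variable, these constants define a step function $s_n$ supported in $I_n$, with at most $Cn/R$ steps. It satisfies the error bound of Lemma \ref{cells}, and by \eqref{out},
\[
\int s_n\ge\int_{I_n}\omega_n-C(1/\lambda+1/R)n-o(n).
\]
Let $\lambda,R\to\infty$ slowly and apply Lemma \ref{cells}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
(a) For $|x|\ge1$ we have $Q(x)\le C+V(x)\log|x|$. If $Q(x)/\log^p|x|\to\infty$ with $p=2$ or $3$, it follows that $V(x)/\log^{p-1}|x|\to\infty$. Hence $\Lambda_n=o(n^{1/(p-1)})$. Apply Theorem \ref{weights} with $I_n=\R$, and then Theorem \ref{equiv}.

(b) Let $w_0(x)=\exp(-2c\log^2|x|)$. Its moment of order $2k$ is $m_k=C\exp((2k+1)^2/(8c))$. The Gram matrix of the functions $x^k/\sqrt{m_k}$ has entries $\exp(-(j-k)^2/(8c))$ for $j-k$ even, and $0$ otherwise. This Toeplitz matrix has a continuous symbol, which is strictly positive by Poisson summation. So for $P=\sum a_kx^k$, the integral $\int P^2w_0$ is comparable to $\sum a_k^2m_k$, uniformly in the degree. The same is true of $\int P^2W^2$, because $w_0\le W^2\le w_0+\mathbf 1_{[-1,1]}$ and $\sum1/m_k<\infty$.

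With suprema over $\deg P\le n$, we have
\[
\rho_n(x)=\frac{\sup\{P'(x):\ P(x)=0,\ \|P\|\le1\}}{\sup\{P(x):\ \|P\|\le1\}} .
\]
This quotient changes by a bounded factor when the norm is replaced by an equivalent one. For the norm $(\sum a_k^2m_k)^{1/2}$, the quantity $x^2\rho_n(x)^2$ is the variance of the distribution on $\{0,\dots,n\}$ with weights proportional to $x^{2k}/m_k$. At distance $i$ from a mode, the weight is at most $e^{-i(i-1)/(2c)}$ times the largest weight. So the variance is bounded, and $|x|\rho_n(x)\le C$ for all $x$ and $n$.

If $J$ belongs to a sine family, then $\rho_n=(\pi/\sqrt3+o(1))/|J|$ at both points $x_J\pm R|J|$, for each fixed $R$. One of these points has modulus at least $R|J|$, which contradicts our bound for large $R$. Hence (ii) of Theorem \ref{equiv} fails along every subsequence, and so does (i). Theorem \ref{lower} completes the proof.
\end{proof}

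\begin{proof}[Proof of Theorem \ref{convex}]
We may assume that $\min Q=Q(0)=0$. Let $Q'$ be the right derivative. Then $Q\in\mathcal M$ and $Q\le V$. By convexity, $|x|\le\lambda nl_n$ on $D_n$, so $\Lambda_n=O(\log n)$, even if $Q$ depends on $n$. Theorems \ref{weights} and \ref{equiv} now settle the case (C1). For (C2) we need a sharper form of Lemma \ref{lind}.

\emph{Step 1: choice of the family.} Dilations and reflections do not affect the quantities $v_j^2$. For each $n$ we may therefore assume that $\{Q\le n\}$ has length $1$ and contains $[0,1/2]$. Then $Q'\le4n$ on $(0,1/4)$, $Q'\le4V$ on $[1/4,\infty)$, and $V(x)\ge n|x|$ for $|x|\ge1$. Since $\int Q'p_j^2\,d\mu=\int p_jp_j'\,d\mu=0$ and $\int Vp_j^2\,d\mu=j+1/2$, we get
\begin{equation}\label{Qp}
\int|Q'|p_j^2\,d\mu\le Cn,\qquad\int|x|\,p_j^2\,d\mu\le C,\qquad j\le n .
\end{equation}
Fix a large $\lambda$ and let $I_n=\{|x|\le\lambda,\ |Q'(x)|\le\lambda n\}$, with endpoints $a<b$. By \eqref{Qp} and Theorem \ref{weights}, the intervals $I_n$ carry a sine family with $\#\J_n\ge(1-C/\lambda)n$.

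Let $m$ be the measure $dQ'$ on $(a,b)$, together with masses $n$ at $a$ and $b$. Its total mass is at most $4\lambda n$. Put
\[
m_J=\sup_{s\ge|J|}\frac{m([x_J-s,x_J+s])}s .
\]
On $J$ we have $m_J\le Cm^*$, where $m^*$ is the Hardy--Littlewood maximal function of $m$. The weak $(1,1)$ inequality gives
\[
\sum_J|J|\sqrt{m_J}\le C\int_a^b\sqrt{m^*}\le C\sqrt{(b-a)\,m(\R)}\le C\lambda\sqrt n .
\]
After discarding at most $Cn/\lambda$ intervals, we may thus assume that
\begin{equation}\label{mJ}
|J|^2m_J\le\lambda^4/n,\qquad J\in\J_n .
\end{equation}

\emph{Step 2: size of the $v_j$.} Fix $R\ge1$ and let $U=[x_J-R|J|,x_J+R|J|]$. Let $j_0$ be the largest $j\le n$ for which $p_j$ has no zero in $U$. If $j_0<j\le n$, choose a zero $\xi\in U$ of $p_j$. We have $\int p_j^2/(t-\xi)\,d\mu=0$. Also $\int p_j'p_j/(t-\xi)\,d\mu=\nu_\xi^2$, because $p_j'$ is the sum of the mutually orthogonal polynomials $p_j/(t-\xi')$ over the zeros $\xi'$. Integration by parts now gives
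\[
\nu_\xi^2=2\int\frac{Q'(t)-Q'(x_J)}{t-\xi}\,p_j(t)^2\,d\mu(t).
\]
For $t\in(a,b)$, the fraction has modulus at most
\[
m_J\Big(1+\frac{R|J|}{|t-\xi|}\Big)\le m_J\Big(2+\frac{R^2|J|^2}{(t-\xi)^2}\Big).
\]
Let $\Delta=\dist(x_J,\{a,b\})$. Since $\Delta/|J|\to\infty$, for large $n$ we have $m_J\ge n/\Delta$, and $|t-\xi|\ge\Delta/2$ for $t\notin(a,b)$. By \eqref{Qp}, these $t$ contribute at most $C\lambda m_J$. Hence
\[
\nu_\xi^2\le C\lambda m_J+2R^2|J|^2m_J\,\nu_\xi^2 .
\]
By \eqref{mJ}, the last term can be absorbed for large $n$. Then \eqref{bessel} yields
\begin{equation}\label{high}
v_j(x)^2\le(x-\xi)^2\nu_\xi^2\le C\lambda^5R^2/n,\qquad x\in U,\quad j_0<j\le n .
\end{equation}

Now rescale at any sequence $J_n\in\J_n$. We claim that for each real $x$,
\begin{equation}\label{low}
\lim_{R\to\infty}\limsup_{n\to\infty}\sum_{j\le j_0}v_j(x)^2=0 .
\end{equation}
The sum equals $w_n(x)^2$, where $w_n(z)=K_{j_0}(z,x)/(h_{j_0}(x)h_n(z))$. The polynomial $K_{j_0}(\cdot,x)$ has only real zeros. For $R>|x|$ it has none in $[-R,R]$: either $j_0=0$, or $f_{j_0}$ is finite and strictly increasing there. If \eqref{low} failed, a sequence with $R,n\to\infty$ would produce a limit in $PW$ with no zeros. Such a limit is an exponential, so it is not in $L^2(\R)$. This proves \eqref{low}.

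\emph{Step 3: truncation.} Under (C2), the function $s\mapsto\E[c_0^2;|c_0|\le s]$ is slowly varying. Consequently (see \cite[XVII.5]{Fe}) there are $d_n\to\infty$ and $\eps_n\to0$ such that
\[
n\,\mathbb P(|c_0|>\eps_nd_n)\to0,\qquad\frac n{d_n^2}\E[c_0^2;|c_0|\le\eps_nd_n]\to1,\qquad\frac{n\eta_n}{d_n}\to0,
\]
where $\eta_n=\E[c_0;|c_0|\le\eps_nd_n]$. The variables
\[
c_j'=\frac{\sqrt n}{d_n}\big(c_j\mathbf 1_{\{|c_j|\le\eps_nd_n\}}-\eta_n\big)
\]
are i.i.d.\ and centered. Their variance tends to $1$, and $|c_j'|\le2\eps_n\sqrt n$. With probability tending to $1$,
\[
\frac{\sqrt n}{d_n}\frac{P_n}{h_n}=\sum_{j=0}^nc_j'v_j+\frac{\sqrt n\,\eta_n}{d_n}\sum_{j=0}^nv_j .
\]
The last term tends to $0$ locally uniformly, since $|\sum v_j(z)|^2\le(n+1)k_n(z,\bar z)$. The first sum is tight on discs by the same second moment bound as before. It satisfies Lindeberg's condition at any finite set of real points: its terms with $j>j_0$ are uniformly $O(\eps_n)$ by \eqref{high}, and the rest have negligible total variance by \eqref{low}. So it converges in distribution to $F$. Apply Lemma \ref{count} with $\eps=C/\lambda$, and let $\lambda\to\infty$.
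\end{proof}

\begin{proof}[Proof of Corollary \ref{unif}]
By Theorem \ref{equiv}, it suffices to verify (i) for an arbitrary sequence of measures $e^{-2Q_n}dx$, where $Q_n:\R\to(-\infty,\infty]$ is convex and lower semicontinuous. For finite $Q_n$, this was done at the start of the preceding proof. In general, $Q_n$ is the increasing limit, as $k\to\infty$, of the finite convex functions $\inf_t(Q_n(t)+k|x-t|)$, and the corresponding moments converge. For fixed $n$, the Gaussian mean $\E[N_n(\R)]$ depends continuously on the moments, because $P_n$ almost surely has $n$ simple zeros. We may therefore replace each $Q_n$ by a finite convex function while changing $\E[N_n(\R)]$ by at most $1$.
\end{proof}

\end{document}
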